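\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\ser}{\mathbin{\bowtie}}
\newcommand{\pll}{\mathbin{\|}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Chromatic roots of planar graphs at algebraic integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a local--global principle for chromatic roots, valid in every minor-closed class that contains a triangle and is closed under gluing along an edge. For planar graphs it says that an algebraic integer is a chromatic root unless one of two inequalities excludes one of its conjugates. In particular, an irrational algebraic integer with no conjugate in $(4,5)$ and no non-real conjugate in the disc $|q-1|<1$ is a chromatic root of a planar graph if and only if its real conjugates lie in $(32/27,4)$ and none is the Beraha number $B_{10}$. Every number field that is not totally real is generated by such a root. We also determine exactly the chromatic roots of graphs of treewidth at most $k$ for each $k\ge4$, and obtain corresponding results for graphs on surfaces and for flow roots. The recent characterisation of the chromatic roots of all graphs by Qin and Zhang, whose proof uses arbitrarily large cliques, is a consequence.

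\medskip
\noindent\emph{Keywords:} chromatic polynomial, chromatic root, planar graph, Beraha number.
\end{abstract}

\section{Introduction}\label{intro}

The \emph{chromatic polynomial} $P_G$ of a graph $G$ counts, at each positive integer $q$, the proper $q$-colourings of $G$. A complex number is a \emph{chromatic root} if it is a root of $P_G$ for some loopless graph $G$, and a \emph{planar chromatic root} if $G$ can be chosen planar. Chromatic roots are studied both in graph theory and in statistical physics (see \cite{SokalSurvey}), and the planar case has been central since the polynomial was introduced as an approach to the four colour problem.

Much is known about where these roots lie. The only chromatic roots in $(-\infty,32/27]$ are $0$ and $1$ (Jackson \cite{Jackson}), and real chromatic roots are dense beyond $32/27$ (Thomassen \cite{Thomassen}). Birkhoff and Lewis \cite{BL} proved that loopless planar graphs have positive chromatic polynomials on $[5,\infty)$, and conjectured the same on $[4,5)$. Sokal \cite{SokalDense} showed that planar chromatic roots are dense outside the disc $|q-1|<1$. Whether they are dense inside it is open; Bencs, Huijben and Regts \cite{BHR} showed that the roots of series-parallel graphs are not.

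It is a different matter to decide whether a given number is a chromatic root. It must be an algebraic integer, and its conjugates must be roots of the same polynomial. Salas and Sokal \cite{SS} used this to exclude every irrational Beraha number $B_n=2+2\cos(2\pi/n)$ except
\[
B_{10}=(5+\sqrt5)/2 .
\]
Harvey and Royle \cite{HR} then showed that $B_{10}$ is a chromatic root, by replacing an edge of $K_5$ or $K_6$ with a series-parallel gadget. It is not a planar chromatic root, because Tutte's golden identity forces $P_G(B_{10})>0$ for all loopless planar $G$ \cite{Tutte,PT}.

Very recently Qin and Zhang \cite{QZ} settled the problem for arbitrary graphs: an irrational algebraic integer is a chromatic root if and only if its real conjugates exceed $32/27$. This proves the conjecture, recorded by Cameron and Morgan \cite{CM}, that every algebraic integer has an integer translate that is a chromatic root. Their construction adds up the contributions of many gadgets by attaching them to a large clique, and so gives no information about planar graphs or any other proper minor-closed class.

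We show that large cliques are not needed. To state the result, define
\begin{align*}
\cA&=\{q\in\mathbb C\setminus\R:\ |P_G(q)|\ge|q-1|\,|P_{G/e}(q)|\text{ for all loopless planar $G$ and edges $e$}\},\\
\cB&=\{q>4:\ P_G(q)>0\text{ for all loopless planar }G\}.
\end{align*}

\begin{thm}\label{thm:planar}
An irrational algebraic integer is a planar chromatic root if and only if
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(i)] its real conjugates exceed $32/27$ and none of them is $B_{10}$, and
\item[(ii)] none of its conjugates lies in $\cA\cup\cB$.
\end{itemize}
Moreover $\cA\subseteq\{q:|q-1|<1,\ \operatorname{Re}q\le3/2\}$.
\end{thm}

We do not determine $\cA$ and $\cB$ exactly, and they account for the two open problems above. The Birkhoff--Lewis conjecture is that $\cB=(4,\infty)$, and we shall see that planar chromatic roots are dense in $\mathbb C$ if and only if $\cA$ has empty interior. The theorem says that there is no further obstruction of an arithmetic kind. It has unconditional consequences such as the following.

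\begin{cor}\label{cor:fields}
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(a)] Every non-real quadratic integer is a planar chromatic root.
\item[(b)] If the algebraic integer $\alpha$ has no real conjugate, then $\alpha+n$ is a planar chromatic root for all but finitely many integers $n$.
\item[(c)] Every number field that is not totally real is generated by a planar chromatic root. No totally real field other than $\Q$ is, with the possible exception of the seven fields $\Q(\cos(2\pi/m))$ with $m\in\{5,7,8,9,11,12,13\}$. The Birkhoff--Lewis conjecture would exclude these too.
\end{itemize}
\end{cor}

In Section~\ref{sec:example} we introduce gadgets and their weights, and exhibit a planar graph with $\sqrt{-1}$ as a chromatic root. Section~\ref{sec:weights} contains the main argument, which realises prescribed elements of a number field exactly as weights and yields the local--global principle, Corollary~\ref{cor:hasse}. Theorem~\ref{thm:planar} is deduced in Section~\ref{sec:planar}. In Section~\ref{sec:other} we apply the same results to other classes.

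\begin{thm}\label{thm:other}
Let $\alpha$ be an irrational algebraic integer.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(a)] For $k\ge4$, $\alpha$ is a chromatic root of a graph of treewidth at most $k$ if and only if its real conjugates lie in $(32/27,k)$.
\item[(b)] Fix a closed surface other than the sphere and the Klein bottle, with Heawood number $h$, and suppose that no conjugate of $\alpha$ lies in $\cA$. Then $\alpha$ is a chromatic root of a graph on this surface if and only if its real conjugates lie in $(32/27,h-1)$.
\item[(c)] If the real conjugates of $\alpha$ lie in $(32/27,4)$, then $\alpha$ is a root of the flow polynomial of a bridgeless graph.
\end{itemize}
\end{thm}

Letting $k$ grow in (a) recovers the theorem of Qin and Zhang. Part (b) shows that the construction of Harvey and Royle is a general one: each graph obtained there is planar, or is a complete graph with one edge replaced by a planar gadget.

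\section{A planar graph with $\sqrt{-1}$ as a chromatic root}\label{sec:example}

Graphs may have loops and parallel edges. Call a class $\cC$ \emph{summable} if it is minor-closed, contains $K_3$, and is closed under gluing two members along an edge. Examples are the planar graphs and the graphs of treewidth at most $k$, for $k\ge2$. A \emph{root of $\cC$} is a root of $P_G$ for some loopless $G\in\cC$.

A \emph{gadget} for $\cC$ is a loopless graph $G$ with two terminals $s,t$ such that the graph $G+st$, obtained by adding a new edge between them, is in $\cC$. As in \cite{HR}, let $S_G=P_{G/st}$ and $D_G=P_{G+st}$ count the colourings in which the terminals have the same colour and different colours respectively. The \emph{weight} of $G$ is
\[
y_G=(q-1)S_G/D_G .
\]
This is the effective edge interaction of \cite{BHR}. A single edge has weight $0$, and two isolated terminals have weight $1$.

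The parallel connection $G\pll H$ of two gadgets is a gadget. So is the series connection $G\ser H$, as one sees by gluing $G+st$ and $H+st$ onto two sides of a triangle and deleting those sides. The standard formulas for these connections \cite{HR} give
\begin{align}
D_{G\pll H}&=\frac{D_GD_H}{q(q-1)}, & y_{G\pll H}&=y_Gy_H,\label{par}\\
D_{G\ser H}&=(y_G+y_H+q-2)\frac{D_GD_H}{q(q-1)}, & y_{G\ser H}&=\frac{y_Gy_H+q-1}{y_G+y_H+q-2}.\label{ser}
\end{align}

\begin{lem}\label{lem:tele}
Let $q\notin\{0,1\}$ lie in a field of characteristic zero with an absolute value.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(a)] If every gadget satisfies
\begin{equation}\label{contr}
|q-1|\,|S_G(q)|\le|D_G(q)|,
\end{equation}
then $q$ is not a root of $\cC$.
\item[(b)] If $q$ is not a root of $\cC$, and $G\in\cC$ is connected and loopless with $n$ vertices, then $q(q-1)^{n-1}/P_G(q)$ is a product of weights.
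\end{itemize}
\end{lem}

\begin{proof}
It suffices to consider connected simple graphs $G\in\cC$. If $e$ is an edge, then $G-e$ is a gadget with $D=P_G$ and $S=P_{G/e}$, and $G/e$ is connected and loopless. Induction on $n$ gives $|P_G(q)|\ge|q||q-1|^{n-1}$ in case (a), and gives (b).
\end{proof}

Put $\zeta=1-q$. The cycle of length $\ell+1$ has chromatic polynomial $(-1)^{\ell+1}\zeta(\zeta^\ell-1)$, so the path of length $\ell$ has weight
\begin{equation}\label{path}
y_\ell=\frac{1-\zeta^{1-\ell}}{1-\zeta^{-\ell}}.
\end{equation}
Now replace the $k$ edges at one vertex of $K_{k+1}$ by gadgets $G_1,\dots,G_k$. Colouring the remaining $k$-clique first shows that the result has chromatic polynomial
\begin{equation}\label{clique}
q(q-1)\cdots(q-k+1)\,\Bigl(q-k+\sum_{j=1}^k y_{G_j}\Bigr)\prod_{j=1}^k\frac{D_{G_j}}{q(q-1)}.
\end{equation}
Qin and Zhang \cite{QZ} use this formula with $k$ unbounded, and they also observe that products of the weights \eqref{path} telescope. In a planar graph we can take $k=3$.

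\begin{prop}
There is a planar graph on $57$ vertices with $i=\sqrt{-1}$ as a chromatic root.
\end{prop}

\begin{proof}
Let $G_1$ be a path of length $2$, let $G_2$ consist of paths of lengths $3,4,\dots,8$ in parallel, and let $G_3$ consist of paths of lengths $4,5,\dots,8$ in parallel. At $q=i$ we have $\zeta^{-1}=(1+i)/2$, and the three weights are
\[
\frac{1-\zeta^{-1}}{1-\zeta^{-2}}=\frac{9-3i}{15},\qquad
\frac{1-\zeta^{-2}}{1-\zeta^{-8}}=\frac{16-8i}{15},\qquad
\frac{1-\zeta^{-3}}{1-\zeta^{-8}}=\frac{20-4i}{15}.
\]
Their sum is $3-i$, so \eqref{clique} vanishes.
\end{proof}

This example rests on a coincidence among three numbers of small height. To treat an arbitrary algebraic integer we need a way of adding any number of weights without leaving the class.

\section{Gadgets with a prescribed weight}\label{sec:weights}

Fix a summable class $\cC$ and an irrational algebraic number $\alpha$, and let $K=\Q(\alpha)$. We use the places of $K$, finite and archimedean, with their absolute values $|\cdot|_v$ and completions $K_v$; see \cite{Cassels}. A real place is identified with its embedding $\tau\colon K\to\R$.

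Call a place $v$ \emph{contracting} if \eqref{contr} holds for every gadget at $q=\alpha$, with respect to $|\cdot|_v$. Call a real place \emph{positive} if $P_G(\alpha)/(\alpha(\alpha-1)^{n-1})$ is positive there for every connected loopless $G\in\cC$, where $n=|V(G)|$. We state the theorem and its main consequence first.

\begin{thm}\label{thm:weights}
Suppose that $\alpha$ is not a root of $\cC$ and that no place of $K$ is contracting. Then every element of $K$ that is positive at all positive places is the weight at $\alpha$ of some gadget.
\end{thm}

\begin{cor}\label{cor:hasse}
The number $\alpha$ is a root of $\cC$ if and only if no place of $K$ is contracting or positive.
\end{cor}

\begin{proof}[Proof (assuming Theorem~\ref{thm:weights})]
A positive place prevents $\alpha$ from being a root, and so does a contracting place, by Lemma~\ref{lem:tele}(a). Suppose that there is neither and that $\alpha$ is not a root. Then some gadget $G$ has weight $2-\alpha$, and \eqref{ser} gives $D_{G\ser K_2}(\alpha)=0$, a contradiction.
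\end{proof}

The rest of this section proves Theorem~\ref{thm:weights}. Since $\alpha$ is not a root, all weights are defined at $\alpha$. Let $Y\subseteq K$ be the set of these weights, $Z$ the set of reciprocals of its non-zero elements, and $R$ the set of finite sums of elements of $Y$. Put
\[
\lambda=\frac{\alpha-2}{\alpha-1},\qquad
\sigma(y)=\frac{\alpha-1}{y+\alpha-2}=\frac1{\lambda+(1-\lambda)y}.
\]
We need only three facts about $Y$.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item It contains $0$ and $1$ and is closed under multiplication, by \eqref{par}.
\item It does not contain $2-\alpha$, and $\sigma(Y)\subseteq Y$, by \eqref{ser} with $H=K_2$. In particular $\lambda^{-1}=\sigma(0)\in Y$.
\item It is unbounded at every place, since at each place some weight has absolute value greater than $1$.
\end{itemize}

Let $V_+$ be the set of real places at which all elements of $Y$ are non-negative, and let $K_+$ be the set of non-zero elements of $K$ that are positive at all places of $V_+$. Each place of $V_+$ is positive by Lemma~\ref{lem:tele}(b), so it suffices to prove that $K_+\subseteq Z$. At $\tau\in V_+$, the number $\lambda+(1-\lambda)y$ is positive for $y=0$ and for arbitrarily large $y$, so
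\begin{equation}\label{lam}
0<\tau(\lambda)<1\qquad(\tau\in V_+).
\end{equation}

The first lemma is our substitute for a large clique.

\begin{lem}\label{lem:sum}
If $z\in Z$ and $r$ is a sum of at most $n$ elements of $Y$, then
\[
\lambda^nz+(1-\lambda)r\in Z .
\]
\end{lem}

\begin{proof}
For $y\in Y$ we have $y/z\in Y$, and hence
\[
\lambda z+(1-\lambda)y=\frac{z}{\sigma(y/z)}\in Z .
\]
Write $r=y_1+\dots+y_n$, using zero terms if necessary. Apply this step $n$ times, taking $y=\lambda^{-(n-j)}y_j\in Y$ at the $j$th step.
\end{proof}

The price of adding $n$ weights is the term $\lambda^nz$. We first make this term small, and then compensate for it exactly.

\begin{lem}\label{lem:ring}
Every element of $K$ is a difference of two elements of $R$.
\end{lem}

\begin{proof}
The differences form a ring containing $\lambda^{-1}$, so its field of fractions is $K$. If it were not a field, it would have a non-zero maximal ideal, and so would lie in a proper valuation ring of $K$. Then $Y$ would be bounded at a finite place.
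\end{proof}

For a finite set $\Sigma$ of places, write $K_\Sigma=\prod_{v\in\Sigma}K_v$, and write $K_\infty=K\otimes_\Q\R$ for the product over the archimedean places. By the weak approximation theorem, $K_+$ is dense in the part of $K_\Sigma$ where the coordinates in $V_+$ are positive. The next lemma shows that $Y$ is dense there too.

\begin{lem}\label{lem:dense}
For every finite set $\Sigma$ of places, the closure of $Y$ in $K_\Sigma$ contains $K_+$.
\end{lem}

\begin{proof}
We first assume that
\begin{equation}\label{big}
\text{some $u\in Y$ has $|u|_v>1$ for all $v\in\Sigma$.}
\end{equation}
Let bars denote closure in $K_\Sigma$. Taking $z=u^{-m}$ in Lemma~\ref{lem:sum} and letting $m\to\infty$ shows that $(1-\lambda)\overline R\subseteq\overline Z$. The set $\Gamma=K\cap\overline R$ is closed under addition and multiplication, and each non-zero $r\in\Gamma$ satisfies
\[
\frac1{(1-\lambda)r}\in K\cap\overline Y\subseteq\Gamma .
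\]
With $r=1$ this gives $1/(1-\lambda)\in\Gamma$. Replacing $r$ by $r/(1-\lambda)$ then gives $1/r\in K\cap\overline Y$. Thus $\Gamma\setminus\{0\}$ is a multiplicative group contained in $\overline Y$, and we must show that it contains $K_+$. For this we use the classical extreme point argument of Kadison and Dubois (compare \cite{Dubois}).

The set $\Gamma$ contains the positive rationals and spans $K$ over $\Q$. Its closure $C$ in $K_\infty$ is therefore a convex cone with non-empty interior, closed under multiplication. A point of $K$ interior to $C$ lies inside a simplex with vertices in $\Gamma$. Its barycentric coordinates are rational, so it belongs to $\Gamma$. Multiplying a non-zero point of this kind by its inverse shows that $1$ is interior to $C$.

Consequently the linear functionals $\phi$ with $\phi\ge0$ on $C$ and $\phi(1)=1$ form a compact convex set, possibly empty, and $C$ is defined by the inequalities $\phi\ge0$ for its extreme points. Let $\phi$ be extreme, and let $a$ and $1-a$ be interior to $C$. The decomposition $\phi(x)=\phi(ax)+\phi((1-a)x)$ forces $\phi(ax)=\phi(a)\phi(x)$ for all $x$. Such elements $a$ fill a neighbourhood of $1/2$, so $\phi$ is multiplicative. It is thus a real place, and it lies in $V_+$ because $Y\subseteq C$. Every element of $K_+$ is therefore interior to $C$, and so lies in $\Gamma$.

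It remains to prove \eqref{big}. It is trivial for the empty set. Suppose that it holds for a set $\Sigma$ disjoint from $V_+$, so that $Y$ is dense in $K_\Sigma$. We show that it holds for $\Sigma\cup\{w\}$, for any place $w$, and for $\Sigma\cup V_+$. By induction this covers all finite sets.

Let $y\in Y$ tend to $2-\alpha$ in $K_\Sigma$. Then both $\sigma(y)$ and $y\sigma(y)$ tend to infinity at each place of $\Sigma$. Since $\lambda\sigma(y)+(1-\lambda)y\sigma(y)=1$, the larger of their absolute values at $w$ is bounded away from zero. Multiplying by a fixed element of $Y$ that is large enough at $w$ gives \eqref{big} for $\Sigma\cup\{w\}$.

Finally let $y\in Y$ tend in $K_\Sigma$ to the element $\sigma^{-1}(2-\alpha)$ of $K$. Then $\sigma(\sigma(y))$ tends to infinity at each place of $\Sigma$. At each place of $V_+$, \eqref{lam} gives $0<\sigma(y)\le\lambda^{-1}$, and so $\sigma(\sigma(y))\ge\sigma(\lambda^{-1})>0$. Multiplying by a fixed large power of $\lambda^{-1}$ gives \eqref{big} for $\Sigma\cup V_+$.
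\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Let $z\in K_+$, and put
\[
r_n=\frac{z-\lambda^n}{1-\lambda}.
\]
Since $z=\lambda^n+(1-\lambda)r_n$, Lemma~\ref{lem:sum} shows that it is enough to write some $r_n$ as a sum of at most $n$ weights. We do so by expanding $r_n$ in a base so large that only $n/2$ digits are needed, with a remainder from a fixed finite set. Note that at the places of $V_+$, the numbers $r_n$ converge to $r_\infty=z/(1-\lambda)\in K_+$.

\emph{Scaling factors.} By Lemma~\ref{lem:dense} there are non-zero $s_1,\dots,s_l\in Y$ such that the vectors $(\log\tau(s_j))_{\tau\in V_+}$ generate $\R^{V_+}$ as a cone. Every vector is within a bounded distance of a non-negative integer combination of them. So there is $c>2$ such that, for every $M>0$, some product $s$ of non-negative powers of the $s_j$ satisfies
\begin{equation}\label{scale}
2M<\tau(r_\infty/s)<cM\qquad(\tau\in V_+).
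\end{equation}
If $V_+$ is empty, take $l=0$ and $s=1$.

\emph{The base and the digits.} Use Lemma~\ref{lem:dense} to choose a non-zero $u\in Y$ with $\tau(u)<1/2$ for $\tau\in V_+$, and with
\begin{equation}\label{base}
|u|_v>\max\{1,|\lambda|_v^2\}
\end{equation}
at all other archimedean places and at all finite places where one of $z,\lambda,1-\lambda,s_1,\dots,s_l$ is not a unit. Let $\Sigma$ be the set of all places with $|u|_v>1$. It is finite and disjoint from $V_+$, and \eqref{base} holds throughout $\Sigma$.

Let $\Omega\subseteq K_\Sigma$ be the compact set where all coordinates have absolute value at most $1$. Since $Y$ is dense in $K_\Sigma$, there is a finite set $E\subseteq Y$ with
\begin{equation}\label{cover}
\Omega\subseteq E+u^{-1}\Omega .
\end{equation}
Choose a positive integer $N$ such that $E$ lies in the lattice $\Lambda=N^{-1}\mathcal O_K\subseteq K_\infty$.

\emph{The remainders.} Let $\Pi\subseteq K_\infty$ be the compact set where the coordinates in $V_+$ lie in $[1,c]$ and the others have absolute value at most $1$. We claim that
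\begin{equation}\label{rem}
\Lambda\cap M\Pi\subseteq R\qquad\text{for all large }M .
\end{equation}
Let $\Pi'$ be a compact neighbourhood of $\Pi$ on which the coordinates in $V_+$ are positive. By Lemma~\ref{lem:dense}, $\Pi'$ lies in the convex hull of finitely many elements of $Y$. Taking positive integer multiples, we obtain $g_1,\dots,g_k\in R\cap\Lambda$ generating a cone that contains $\Pi'$. Let $\Lambda_0$ be the finite set of points of $\Lambda$ of the form $\sum t_jg_j$ with $0\le t_j<1$. By Lemma~\ref{lem:ring} there is $b\in R$ with $b+\Lambda_0\subseteq R$, and after taking a multiple we may assume that $b\in\Lambda$. If $M$ is large and $x\in\Lambda\cap M\Pi$, then $x-b\in M\Pi'$. Hence $x-b$ is a non-negative integer combination of the $g_j$ plus an element of $\Lambda_0$, which proves \eqref{rem}.

\emph{The expansion.} Fix $M\ge1$ satisfying \eqref{rem} and exceeding $\tau(d)$ for all $d\in E$ and $\tau\in V_+$, and fix $s$ satisfying \eqref{scale}. Let $m$ be large and put $x=r_{2m}/s$. By \eqref{base}, $u^{-m}x\in\Omega$. Applying \eqref{cover} $m$ times gives
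\[
x=x_0+\sum_{j=1}^m d_ju^j,\qquad d_j\in E,\quad x_0\in K\cap\Omega .
\]
At a finite place outside $\Sigma$, both $x$ and $u$ are integral, so $Nx_0$ is integral. At a place of $\Sigma$ we have $|x_0|_v\le1$. At $\tau\in V_+$ we have $2M<\tau(x)<cM$ for large $m$, while $0\le\tau(\sum d_ju^j)\le M$. Therefore $x_0\in\Lambda\cap M\Pi$.

This is a finite subset of $R$ that does not depend on $m$. So $x_0$ is a sum of at most $m_0$ weights, with $m_0$ independent of $m$. Then $r_{2m}=sx$ is a sum of at most $m+m_0$ weights, and $m+m_0\le2m$ for large $m$.
\end{proof}

\section{Planar graphs with a prescribed chromatic root}\label{sec:planar}

To apply Corollary~\ref{cor:hasse} we must locate the contracting and positive places. The first lemma collects familiar arguments with paths and iterated diamonds; compare \cite{Thomassen,SokalDense,BHR,QZ}. It holds for any summable class.

\begin{lem}\label{lem:arch}
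Let $q\in\mathbb C\setminus(-\infty,32/27]$. If $|q-1|\ge1$ or $\operatorname{Re}q>3/2$, then \eqref{contr} fails for some path. If $q$ is real, then it fails for some gadget.
\end{lem}

\begin{proof}
For the path of length $2$, \eqref{contr} says that $|q-1|\le|q-2|$, that is, $\operatorname{Re}q\le3/2$. For all paths together it says that $|1-\zeta^{-\ell}|$ is non-decreasing in $\ell$, where $\zeta=1-q$. If $|\zeta|=1$, this sequence has lower limit $0$, so $\zeta=1$. If $|\zeta|>1$, it tends to $1$, so every $\zeta^{-\ell}$ has positive real part and $\zeta$ is a positive real. In either case $q\le0$.

Now let $32/27<q\le3/2$, and suppose that \eqref{contr} always holds. By Lemma~\ref{lem:tele}(a), all weights are defined and lie in $[-1,1]$. Put $b=1-q/2$. If $y$ is a weight, then \eqref{ser} shows that $y\ne b$ and that
\[
g(y)=\frac{y^2+q-1}{2(y-b)}=1+\frac{(y-1)^2}{2(y-b)}
\]
is a weight. So no weight lies in $[b,1)$. Nor is $-1$ a weight, since $-g(-1)=q/(4-q)$ lies in $(b,1)$. It follows that if $y\in[0,b)$ is a weight, then $g(y)\in(-1,0)$, and $g(y)^2$ is again a weight in $[0,b)$. Writing $y=a^2$ with $a\ge0$, we have
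\[
|g(y)|-a=\frac{(1+a)\bigl(q-(1+a)^2(1-a)\bigr)}{2(b-y)}\ge q-\frac{32}{27}.
\]
Iterating $y\mapsto g(y)^2$ from $0$ thus gives unbounded weights, a contradiction.
\end{proof}

\begin{lem}\label{lem:finite}
Let $\alpha$ be an irrational algebraic integer. If $\cC$ contains all wheels, or if $\alpha-1$ is a unit, then no finite place is contracting.
\end{lem}

\begin{proof}
Suppose that the finite place $v$ is contracting. If $\zeta=1-\alpha$ is a unit at $v$, then paths give $|\zeta^m-1|_v\ge|\zeta^m-\zeta|_v$ for all $m$. Otherwise $\xi=2-\alpha$ is a unit at $v$. The wheel with $m+1$ spokes has chromatic polynomial $\pm\alpha\xi(\xi^m-1)$ at $\alpha$, and contracting a rim edge gives $|\xi^m-1|_v\ge|\alpha-1|_v|\xi^m-\xi|_v$ for $m\ge3$. Both inequalities are impossible, because $\zeta,\xi\ne1$ and a unit at $v$ has arbitrarily high powers arbitrarily close to $1$.
\end{proof}

The next statement was conjectured by Perrett and Thomassen \cite{PT}, whose results leave only a small interval around $B_{10}$. The calculus of patches used here, the curve $\gamma$, and the argument for $q>B_{10}$ are in Mactabi \cite[Section~2]{Mactabi}. We give a proof covering both sides of $B_{10}$.

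\begin{lem}\label{lem:neg}
If $3<q<4$ and $q\ne B_{10}$, then $P_G(q)<0$ for some planar graph $G$.
\end{lem}

\begin{proof}
A \emph{patch} is a graph drawn in a disc with terminals $a,b,c,d$ in this order on the boundary. Colour the terminals so that consecutive ones differ. By inclusion--exclusion over the edges, the number of extensions to a proper colouring of the patch is $h+f\delta_{ac}+g\delta_{bd}$, where $f,g,h$ are polynomials in $q$ and $\delta$ indicates equal colours. There is no term $\delta_{ac}\delta_{bd}$, because a path from $a$ to $c$ meets every path from $b$ to $d$.

With the colours of $a$ and $c$ fixed, these numbers form a matrix indexed by the colours of $b$ and $d$. Put
\[
x=(x_0,x_1,x_2)=\bigl((q-2)h+g,\ (q-1)(h+f)+g,\ g\bigr).
\]
The matrix has eigenvalue $x_2$ on vectors with sum zero. On constant vectors it has eigenvalue $x_0$ if $a,c$ are coloured differently, and $x_1$ otherwise. There are three natural operations.

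First, place two patches side by side, sharing $a$ and $c$, identify the terminal $d$ of one with the terminal $b$ of the other, and join this vertex to $a$ and $c$. This multiplies their vectors coordinatewise. Second, a quarter turn exchanges $f$ and $g$. With $\kappa=(q-1)(q-3)/(q-2)$, it acts as the linear map
\[
\rho(x)=f\cdot(1,1,1)+\Bigl(x_0-x_2,\ \frac{q-1}{q-2}x_0+\kappa x_2,\ 0\Bigr),
\qquad f=\frac{x_1-x_2}{q-1}-\frac{x_0-x_2}{q-2}.
\]
Third, identifying $b$ with $d$ and joining this vertex to $a$ and $c$ gives a planar graph, whose chromatic polynomial is found by taking traces:
\begin{equation}\label{trace}
q\bigl((q-1)x_0+x_1+(q^2-3q+1)x_2\bigr).
\end{equation}

Now fix $q\in(3,4)$ at which no planar chromatic polynomial is negative. Let $X$ be the closure of the set of positive multiples of the vectors of patches. It is closed under products and under $\rho$, and \eqref{trace} is non-negative on $X$. The single edge $bd$ has vector $w=(q-3,q-2,-1)$. Applying $\rho$ to $w^n$ and normalising, we find in $X$ the vectors
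\begin{equation}\label{fan}
\bigl(1-\varepsilon+O(\eta),\ 1+\kappa\varepsilon+O(\eta),\ 1\bigr),\qquad
\varepsilon\sim\frac{q-1}{(2-q)^n},\quad \eta=\Bigl(\frac{q-3}{q-2}\Bigr)^n .
\end{equation}
Here $\eta=o(\varepsilon)$, and $\varepsilon$ tends to $0$ with alternating sign. Taking suitable powers shows that $\gamma(t)=(e^{-t},e^{\kappa t},1)$ lies in $X$ for every real $t$. It follows that
\begin{equation}\label{cone}
|x_0|^\kappa|x_1|\ge|x_2|^{1+\kappa}\qquad(x\in X).
\end{equation}
Otherwise we could multiply $x$ by some $\gamma(t)$ to make $|x_0|,|x_1|<|x_2|$, and \eqref{trace} would be negative at $x^{2n}w$ for large $n$.

As $t\to0$ we have $\rho(\gamma(t))=(O(t^2),\,q-1+O(t),\,t+O(t^2))$, so \eqref{cone} gives $\kappa\le1$. If $\kappa<1$, then $(q-2)(q-3)<1$, so $\eta=o(\varepsilon^2)$. The vector \eqref{fan} then has
\[
\kappa\log x_0+\log x_1=-\tfrac12\kappa(1+\kappa)\varepsilon^2+o(\varepsilon^2)<0,
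\]
contrary to \eqref{cone}. Hence $\kappa=1$, which says that $q^2-5q+5=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
The inclusion for $\cA$ follows from Lemma~\ref{lem:arch}. Condition (i) is necessary by \cite{Jackson,PT}, and (ii) is necessary by Lemma~\ref{lem:tele}(a) and the definition of $\cB$.

Suppose that (i) and (ii) hold. No finite place is contracting by Lemma~\ref{lem:finite}, no real place is by Lemma~\ref{lem:arch}, and no complex place is by (ii). A positive place would give an irrational conjugate $\beta>1$ at which all loopless planar graphs have positive chromatic polynomial. This is excluded on $(1,2)$ by $K_3$, on $(2,3)$ by $K_4$, on $(3,4)$ by Lemma~\ref{lem:neg} and (i), and on $(4,\infty)$ by (ii). Now apply Corollary~\ref{cor:hasse}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fields}]
For a non-real quadratic integer $\alpha$, the number $|\alpha-1|^2$ is a positive integer, which gives (a). Part (b) is immediate.

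For (c), let $K$ have a complex place $w$. By (a) we may assume that it has another archimedean place. At the archimedean places other than $w$, choose pairwise disjoint bounded open targets: inside $(2,3)$ at real places, and in the upper half-plane outside the disc $|q-1|<1$ at complex places. By strong approximation \cite{Cassels}, infinitely many $\alpha\in\mathcal O_K$ meet all the targets, so we can also make $|\alpha|_w$ as large as we please. Some value of $\alpha$ is then taken by exactly one embedding, so $\alpha$ generates $K$. It satisfies (i) and (ii).

If an irrational planar chromatic root $\alpha$ is totally real, its conjugates lie in $(32/27,5)$. By Kronecker's theorem, $\alpha-3$ is conjugate to $2\cos(2\pi/m)$ for some $m$. The least conjugate of $\alpha$ is $3-2\cos\theta$, where $\theta=\pi/m$, $2\pi/m$ or $4\pi/m$ according as $m$ is odd, divisible by $4$, or twice an odd number. This leaves $m\in\{5,7,8,10,12,14,18,22,26\}$. The case $m=5$ gives $B_{10}$. The others generate the seven listed fields, and each has a conjugate in $(4,5)$.
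\end{proof}

We can also justify the remark on density in the introduction. The set $\cA$ contains no planar chromatic root, and is closed in $\mathbb C\setminus\R$. Any non-empty open subset of $\mathbb C\setminus(\R\cup\cA)$ contains an element of $\mathbb Z[e^{2\pi i/5}]$ whose other pair of conjugates is large and non-real, and this is a planar chromatic root by Theorem~\ref{thm:planar}. So these roots are dense in $\mathbb C$ exactly when $\cA$ has empty interior.

\section{Other graphs with a prescribed root}\label{sec:other}

We use the theorem of Woodall \cite{Woodall} and Thomassen \cite{Thomassen} that $P_G(q)>0$ for all real $q>d$ if $G$ is loopless and every simple minor of $G$ has a vertex of degree at most $d$. We also use Sokal's device \cite{SokalDense} of joining a graph to $K_2$, which removes the exceptional disc.

\begin{lem}\label{lem:join}
Let $q$ be non-real with $|q-1|<1$. For the class of treewidth at most $4$, the weights at $q$ of the connected gadgets with $D_G(q)\ne0$ are not contained in any half-plane.
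\end{lem}

\begin{proof}
Let $q'=q-2$, so that $|q'-1|>1$. All paths have $D(q')\ne0$. At $q'$, some path has weight of modulus greater than $1$ by Lemma~\ref{lem:arch}, and the path of length $2$ has non-real weight. Hence some parallel connection of paths has a non-real weight $y$ at $q'$ with $|y|>1$. Connect $n$ copies in parallel, and add two adjacent vertices joined to all the others. This replaces $S(q)$ and $D(q)$ by $q(q-1)S(q')$ and $q(q-1)D(q')$, and so gives a gadget for treewidth $4$ with weight $y^n(q-1)/(q-3)$ at $q$. Since $y$ is non-real and $|y|>1$, no half-plane contains all these numbers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:other}]
(a) Necessity follows from Jackson's theorem and the Woodall--Thomassen theorem. Conversely, if the real conjugates lie in $(32/27,k)$, then no place is contracting, by Lemmas~\ref{lem:arch}, \ref{lem:finite} and~\ref{lem:join}. No place is positive, because $K_{j+1}$ has treewidth $j$ and its chromatic polynomial is negative on $(j-1,j)$. Apply Corollary~\ref{cor:hasse}.

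(b) Every simple graph on the surface has a vertex of degree at most $h-1$, and $K_h$ embeds in it \cite{Ringel}. The first fact gives necessity as before. For sufficiency we may assume that $\alpha$ is not a planar chromatic root. No place is contracting for planar graphs, by Lemmas~\ref{lem:arch} and~\ref{lem:finite} and the hypothesis on $\cA$. The number $h-1-\alpha$ is positive at every real place, so by Theorem~\ref{thm:weights} it is the weight of a planar gadget. Replace one edge of $K_h$ by this gadget. The resulting graph embeds in the surface, and has $\alpha$ as a chromatic root by \eqref{clique} with $k=h-1$.

(c) Apart from factors of $q$, formulas \eqref{par} and \eqref{ser} and Lemma~\ref{lem:tele} hold for characteristic polynomials of matroids (see \cite{SokalSurvey}). Nothing else about graphs was used in Section~\ref{sec:weights}. So Corollary~\ref{cor:hasse} applies to the cographic matroids, which are closed under minors and parallel connection. Their characteristic polynomials are the flow polynomials $F_H$, and \eqref{contr} becomes
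\begin{equation}\label{flow}
|q-1|\,|F_{H-e}(q)|\le|F_H(q)|\qquad\text{for all bridgeless $H$ and edges $e$}.
\end{equation}
This class contains the matroids of planar graphs. It also contains the bond matroid of the Petersen graph, whose flow polynomial $(q-1)(q-2)(q-3)(q-4)(q^2-5q+10)$ is negative on $(3,4)$. So no place is positive, and by Lemmas~\ref{lem:arch} and~\ref{lem:finite} we need only refute \eqref{flow} for non-real $q$ with $|q-1|<1$.

Let $G$ be a gadget as in Lemma~\ref{lem:join}. Form $H$ by replacing each edge with $n\ge2$ parallel edges and adding the edge $e=st$. We have
\[
F_H(q)=\pm q^{-|V(H)|}\sum_{A\subseteq E(H)}(-q)^{|A|}q^{c(A)},
\]
where $c(A)$ is the number of components of the spanning subgraph with edge set $A$. In this sum each bundle acts as one edge with coefficient $(1-q)^n-1$, which tends to $-1$. In the limit, \eqref{flow} gives $|q-1||D_G+S_G|\le|D_G-(q-1)S_G|$, that is, $|y_G+q-1|\le|y_G-1|$. This confines the weights to a half-plane, contrary to Lemma~\ref{lem:join}.
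\end{proof}

In the classes considered so far, the finite places require only that $\alpha$ be an algebraic integer. For series-parallel graphs they impose a further condition.

\begin{prop}
An irrational algebraic integer $\alpha$ is a chromatic root of a series-parallel graph if and only if $\alpha-1$ is a unit, the real conjugates of $\alpha$ lie in $(32/27,2)$, and at each non-real conjugate some series-parallel gadget violates \eqref{contr}.
\end{prop}

\begin{proof}
For a $2$-connected series-parallel graph $G$, the integer polynomial $P_G(q)/(q(q-1))$ takes the value $\pm1$ at $q=1$ \cite{Brylawski}. If $\alpha$ is one of its roots, then $\alpha-1$ divides $1$. The other conditions are necessary by Jackson's theorem, the Woodall--Thomassen theorem and Lemma~\ref{lem:tele}(a). Conversely, under these conditions no place is contracting, by Lemmas~\ref{lem:arch} and~\ref{lem:finite}, and $K_3$ shows that no place is positive. Corollary~\ref{cor:hasse} completes the proof.
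\end{proof}

\end{document}
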